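# From two to three dimensions: phase space participation in the thermodynamic limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the inverse participation ratio $P$ of the Husimi function for the Anderson model with box disorder, keeping the disorder fixed while the size $L$ grows. In a localized regime, $L^{d/2}P$ is asymptotically at least one. In a three-dimensional metallic regime, we prove that $L^{3/2}P$ vanishes as a power of $L$. The two regimes are specified by Green function estimates, which recent preprints provide at every disorder for $d=2$ and at weak disorder for $d=3$. Given those estimates, the dip of $P$ seen numerically in both dimensions is a finite size effect in the first case and deepens without bound in the second.

---

An eigenstate of a disordered lattice can leave most of phase space empty in two ways, by having a sharp momentum or a sharp position. A metallic state should have neither. Showing this at fixed disorder requires control of both kinds of concentration in arbitrarily large samples.

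Wobst, Ingold, Hänggi, and Weinmann [1] measured phase space concentration by the inverse participation ratio $P$ of the Husimi function. It is of order $L^{-d/2}$ for plane waves and for localized states. For $d=2$ and $d=3$ they found numerically that $L^{d/2}P$ has a dip at intermediate disorder, followed by a jump. The two dimensions looked alike, although scaling theory [2] sets them apart, and the limit $L\to\infty$ was left open. The size dependence was later examined numerically [3].

Much has recently been learned about the infinite lattice. Two preprints by OpenAI report pure point spectrum at every disorder for $d=2$ [4] and an interval of absolutely continuous spectrum at weak disorder for $d\ge3$ [5]. Gao [6] derives diffusion in that interval for $d=3$. These delocalization results do not describe the eigenstates of a finite sample. Yang and Yin [7] prove complete delocalization of such eigenstates for $d\geq3$, but with a disorder that vanishes as a power of $L$.

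Here we treat $P$ at fixed disorder. The main new step is a bound on the spectral density of an arbitrary nonrandom wave packet, which excludes concentration in momentum.

We use the model of Ref. [1],
$$
(H\psi)(x)=-\sum_{|x'-x|=1}\psi(x')+V_x\psi(x),
\tag{1}
$$
with independent $V_x$ uniform on $[-W/2,W/2]$. The symbol $H$ refers to $\mathbb Z^d$, and $H_L$ to the torus with $N=L^d$ sites. The latter has normalized eigenstates $\psi_j$ and almost surely simple eigenvalues $E_j$. Site vectors are denoted by $e_x$, the hopping term by $H_0$, and the resolvent by $G(z)=(H-z)^{-1}$. Constants $c,C>0$ may depend on $W$ and on the energy interval.

Let $g(x)\propto e^{-|x|^2/4\sigma^2}$ be the normalized Gaussian on the torus with $\sigma^2=L/4\pi$. Put $\phi_{x,k}(x')=g(x'-x)e^{ik\cdot x'}$, where $k$ runs over the $N$ lattice momenta. Then
$$
P(\psi)=\frac1N\sum_{x,k}|\langle\phi_{x,k},\psi\rangle|^4,
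\qquad
\frac1N\sum_{x,k}|\langle\phi_{x,k},\psi\rangle|^2=\|\psi\|^2 .
\tag{2}
$$
In particular $P^{1/4}$ is a norm, and $P(e_x)=L^{-d/2}(1+o(1))$. The momentum space ratio $P_k$ is given by $NP_k=N^{-1}\sum_k|\hat\psi(k)|^4$, with $\hat\psi(k)=\sum_xe^{-ik\cdot x}\psi(x)$. For a compact interval $J$ we write
$$
[f]_J=\frac1N\,\mathbb E\sum_{E_j\in J}f(\psi_j).
$$
If $J$ lies inside the spectrum, $[1]_J$ has a positive limit.

The localized regime is described by the resolvent $G_R$ of $H$ restricted to $[-R,R]^d$.

**(L)** For almost every $E\in J$ there are $s\in(0,1)$ and $c,C>0$, which may depend on $E$, such that $\mathbb E|G_R(0,x;E)|^s\le Ce^{-cR}$ for all $R$ and all boundary sites $x$.

The metallic regime in $d=3$ is described by three bounds on $G=G(E+iy)$. They are to hold uniformly in $E\in J$ and $0<y\le1$, for some $b\in(0,1/2]$.

**(M1)** $\mathbb E|G_{00}|^n\le C_n$ for every $n$.

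**(M2)** For a cube $Q$ of side $y^{-2}$, we have $\|1_QG1_Q\|_{\ell^2\to\ell^4}^4\le y^{b-3}$ with probability at least $1-C_ny^n$, for every $n$.

**(M3)** The conductivity is finite and the tail is slightly smaller than Chebyshev's inequality gives:
$$
y^2\,\mathbb E\sum_x|x|^2|G_{0x}|^2\le C,\qquad
y^2\,\mathbb E\sum_{|x|>R}|G_{0x}|^2\le \frac{Cy^b}{R^{2}}\quad(y^{-3/4}\le R\le y^{-2}).
$$

**Theorem 1.** *Let $d\ge1$ and $W>0$, and assume (L). For every $\epsilon>0$, the expected number of states with $E_j\in J$ and $|L^{d/2}P-NP_k|>\epsilon$ is $o(N)$.*

**Theorem 2.** *Let $d=3$, $W>0$ and $J\subset(-6,6)$, and assume (M1)–(M3). For every $\epsilon>0$,*
$$
L^{3/2}\,[P]_J\le C_\epsilon\,L^{-b/4+\epsilon}.
\tag{3}
$$

Since $NP_k\ge1$ for every normalized state, the two theorems describe opposite behavior. For $d=2$ and $W\le1/2$ more can be said. From $\|(H_0-E_j)\psi_j\|\le W/2$, at least $3/4$ of the weight of $\psi_j$ lies on momenta whose kinetic energy is within $W$ of $E_j$. These make up a fraction at most $CW\ln(1/W)+o(1)$ of all momenta, with an absolute constant $C$. The Cauchy–Schwarz inequality and Theorem 1 then give, for all but $o(N)$ states,
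$$
LP\ge \max\Big\{1,\frac{c}{W\ln(1/W)}\Big\}-o(1).
\tag{4}
$$

We next say where the hypotheses are available. Condition (L) holds at strong disorder in every dimension [8]. For $d=2$ and every $W>0$, it is a weak form of the exponential decay of finite volume fractional moments in Theorem 10.1 of Ref. [4], which we cite following the account in Ref. [7].

For $d=3$ we use Proposition 2 of Ref. [6]. It applies to every sufficiently small fixed $W$ and every compact $J\subset(-6+\epsilon_0/2,-6+\epsilon_0)$, where $\epsilon_0>0$ is a constant from Ref. [5]. Its estimate H1 contains (M1) and the first bound of (M3).

The remaining estimates concern a torus of side comparable to $y^{-20}$, divided into cells of side comparable to $y^{-3/8}$. Write $q_x=\operatorname{Im}G_{xx}$. There are $b_1,b_2>0$ such that the following hold with probability $1-O_n(y^n)$ for every $n$.

* (H1) $\max_xq_x\le y^{-\epsilon}$ for any fixed $\epsilon>0$, and all cell averages of $q$ exceed a positive constant.
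* (H2) $y^2\sum_{x\in Q,\,|x-x'|>R}|G_{xx'}|^2\le CRy^{b_1}$ for cubes $Q$ of side $R\in[y^{-3/4},y^{-2}]$.
* (H4) $\|G^*vG\|_{\rm HS}\le Cy^{b_2-3/2}\|v\|_2$ for all diagonal $v$ with $\sum q_xv_x=0$ on each cell.

To change volumes we use the Combes–Thomas bound $|G_{xx'}|\le Cy^{-1}e^{-cy|x-x'|}$ [9]. By the resolvent identity, two systems sharing their potential in a region have exponentially close Green functions deep inside it. Thus the expectation of (H2) gives the second bound of (M3).

To obtain (M2), take $\|f\|=1$ and $v=|Gf|^2$. Let $\bar v$ equal $\sum q_xv_x/\sum q_x$ on each cell. Then (H1) gives $\|\bar v\|_2\le Cy^{-\epsilon}\|v\|_2$ and $\|\bar v\|_\infty\le Cy^{9/16-\epsilon}\|v\|_2$. Applying (H4) to $v-\bar v$ and $\|G\|\le1/y$ to $\bar v$, we find
$$
\|v\|_2^2=\langle f,G^*vGf\rangle\le Cy^{-3/2-\epsilon}\big(y^{b_2}+y^{1/16}\big)\|v\|_2 .
$$
Since $\|v\|_2^2=\|Gf\|_4^4$, this proves (M2) for small enough $b$.

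References [4–6] are preprints, and Ref. [6] states that its estimates await independent verification. We have not rederived them. They are needed to apply Theorems 1 and 2, but not to prove them.

We begin the proofs with Theorem 1, which uses standard localization techniques [9]. Fix an energy at which (L) holds. Let $G'$ be the resolvent on a larger box or torus with $N'$ sites. The resolvent identity, the Cauchy–Schwarz inequality, and the a priori bound $\mathbb E|G'_{xx'}|^s\le C$ of Ref. [8] give
$$
\mathbb E\|G'e_0-G_Re_0\|_1^{s/2}\le CN'R^{d-1}e^{-cR/2}.
$$
Apply this first to consecutive boxes, and then to the torus with $R=\lfloor L/3\rfloor$. It follows that $u_L=(H_L-E)^{-1}e_0$ converges in probability, in $\ell^1$, to a vector $u$. This vector is nonzero because $(H-E)u=e_0$.

For a fixed vector $u$ of finite support, $g$ is asymptotically constant across the support. Hence $L^{d/2}P$ and $NP_k$ both converge to $\int|\hat u|^4\,d^dk/(2\pi)^d$. The fourth roots of both quantities are norms bounded by $(1+o(1))\|\cdot\|_1$, so the same holds along any sequence converging to $u$ in $\ell^1$. Thus $L^{d/2}P-NP_k$ tends to zero in probability on $u_L/\|u_L\|$.

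Let $f$ be the indicator of $|L^{d/2}P-NP_k|>\epsilon$. Translation invariance gives $[f]_J=\mathbb E\sum_{E_j\in J}|\psi_j(0)|^2f(\psi_j)$. Fix all potentials except $V_0$. The direction of $u_L$ does not depend on $V_0$, and at $E=E_j$ it is that of $\psi_j$ whenever $\psi_j(0)\ne0$. Each energy is such an eigenvalue for at most one $V_0$, and $\partial E_j/\partial V_0=|\psi_j(0)|^2$. Changing variables from $V_0$ to $E_j$ yields
$$
[f]_J\le\frac1W\int_J\mathbb E\,f(u_L/\|u_L\|)\,dE .
$$
Dominated convergence completes the proof of Theorem 1.

The metallic case rests on the following result. Consider an auxiliary three-dimensional torus of side $\ell$, and let $\ell^{-1/3}\le y\le1$. We write $X\prec Y$ if, for all $\epsilon,n>0$, we have $\mathbb P(|X|>\ell^\epsilon Y)\le\ell^{-n}$ for large $\ell$, uniformly in the parameters.

**Proposition.** *Assume (M1) and (M2) on $J\subset(-6,6)$. Uniformly in $E\in J$, in $y$, and in nonrandom unit vectors $a$,*
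$$
\langle a,|G(E+iy)|\,a\rangle\prec1,
\tag{5}
$$
*where $G$ is the resolvent on the auxiliary torus and $|G|=(G^*G)^{1/2}$.*

The idea is to resample the potential on a sparse set of blocks. This hardly changes a matrix element of $G$, while averaging over the new potential produces an absorption much larger than $y$. The exchange of randomness for absorption underlies the flow method of Ref. [10] and its Anderson model versions [5–7]. Bounds on $G$ between $\ell^p$ spaces were used for this model in Ref. [11].

All random quantities below are bounded by powers of $\ell$. A bound $X\prec Y$ with nonrandom $Y$ at least a negative power of $\ell$ is therefore equivalent to the corresponding moment bounds. It survives conditional expectations and time integrals.

The spectral theorem gives
$$
|G(E+iy)|\le C\sum_{n\ge0,\ 2^ny\le1}\operatorname{Im}G(E+i2^ny),
\qquad
|\langle a,Ga'\rangle|^2\le\langle a,|G|a\rangle\langle a',|G|a'\rangle .
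\tag{6}
$$
From (M1), (M2), and the Combes–Thomas bound we obtain
$$
|G|_{xx}\prec1,\qquad G_{xx'}\prec1,\qquad\|G\|_{\ell^2\to\ell^4}^4\prec y^{b-3}.
\tag{7}
$$
For the last bound, cover the torus with boundedly overlapping cubes of side $y^{-2}$ and use $\sum_Q\|1_Qf\|^4\le C\|f\|^4$. This works for $y\le\ell^{-\epsilon}$, and for larger $y$ the bound $\|G\|\le1/y$ suffices.

Suppose that (5) holds with right side $\Lambda=y^{-\gamma}$ for some $0<\gamma\le1$. This is true for $\gamma=1$. Put
$$
\delta=b/21,\qquad p=y^{1-\delta},\qquad\theta=y^{3\delta}\ge p .
$$
We show in four steps that $\gamma$ can be replaced by $(1-\delta)\gamma$. Since $|G|$ is real and symmetric, we may take $a$ real.

*First, the wave $Ga$ is spread out.* Let $y_1=y^{1-7\delta}$ and $G_1=G(E+iy_1)$, so that $G=G_1+i(y-y_1)GG_1$. The identity $y_1G_1^*G_1=\operatorname{Im}G_1$ and (6) give $\|G_1a\|^2\prec\Lambda/y_1$ and $\|G_1a\|_\infty^2\prec\Lambda$. With (7), we obtain $\|Ga\|_4^4\prec\Lambda^2(y_1^{-1}+y_1^2y^{b-3})$. The same argument applies to $e_x$ with $\Lambda=1$. Hence
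$$
p\|Ga\|_4^4\prec\theta^2\Lambda^2,\qquad p\|Ge_x\|_4^4\prec\theta^2 .
\tag{8}
$$

*Second, a resampled block absorbs.* Let $B=B_x$ be the cube about $x$ of a fixed radius $R_0$, chosen below. Let $w$ be a change of potential on $B$ that keeps all values in $[-W/2,W/2]$. These $w$ form a cube of side $W$ containing $0$. Write $\Gamma_w=1_BG(V+w)1_B$ and $\Gamma=\Gamma_0$, regarded as matrices on $B$. The resolvent identity gives $\Gamma_w^{-1}=\Gamma^{-1}+w$ and
$$
G(V+w)=G+G\tau G,\qquad -wG(V+w)=\tau G,\qquad \tau=-w+w\Gamma_ww .
\tag{9}
$$
Let $T_x$ be the average of $\tau$ over $w$, and put $T=\sum_xT_x$. We claim that, for a random number $\mu>0$,
$$
\|T\|\prec1,\qquad\operatorname{Im}T\ge\mu,\qquad\mu^{-1}\prec1 .
\tag{10}
$$

Set $M_x=1+\sup_w\|\Gamma_w\|$. If $\|\Gamma_{w_*}\|\ge K$, a Neumann series shows that $\|\Gamma_w\|\ge K/2$ whenever $\|w-w_*\|_\infty\le1/K$. Therefore
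$$
\mathbb P(M_x>K+1)\le(1+WK)^{|B|}\,\mathbb P(\|\Gamma\|\ge K/2).
$$
By (7), $M_x\prec1$, which proves the bound on $\|T\|$.

For the lower bound we need a local version of Wegner's positivity of the density of states [12]. Keep the potential outside $B$ fixed. Let $h(t)$ be the value of $\operatorname{Im}G_{xx}$ when the potential on $B$ is the constant $t$. This function is positive, bounded, and harmonic for $\operatorname{Im}t\le0$, and $sh(-is)\to1$ as $s\to\infty$. The Poisson formula gives $\int_{\mathbb R}h=\pi$ and, for $0<\kappa\le1$,
$$
h(-i\kappa)\le\sup_{|t|\le W/2}h(t)+4\kappa/W^2 .
$$

Let $\varphi=(H_0-E-iy-i\kappa)^{-1}e_x$ on $\mathbb Z^3$. Since $J\subset(-6,6)$, we have $\operatorname{Im}\varphi(x)\ge c_J>0$, independently of $y$ and $\kappa$. Truncate $\varphi$ at radius $R_0-1$. It then solves the equation with potential $-i\kappa$ on $B$, up to an error supported in $B$ of norm at most $C_\kappa e^{-c\kappa R_0}$. The $B$ block of the corresponding resolvent has norm at most $1/\kappa$. Hence $h(-i\kappa)\ge c_J-C_\kappa e^{-c\kappa R_0}/\kappa$. Choosing first $\kappa$ small and then $R_0$ large, we get, for every outside potential,
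$$
\sup_w\operatorname{Im}(\Gamma_w)_{xx}\ge c_J/2 .
\tag{11}
$$

For $f\in\mathbb C^B$ define
$$
Z=\sqrt y\,G(V+w)wf,\qquad \xi=\sqrt y\,G(V+w)e_x,\qquad\zeta=\big((1+\Gamma w)^{-1}f\big)_x .
$$
Then $\|Z\|^2=\langle f,(\operatorname{Im}\tau)f\rangle$, $\|\xi\|^2=\operatorname{Im}(\Gamma_w)_{xx}$, $\zeta(0)=f_x$, and $\partial Z/\partial w_x=\xi\zeta$. Put $D=\det(1+\Gamma w)$. Since $D^{-1}=\det(1-\Gamma_ww)$, both $|D|$ and $|D|^{-1}$ are at most $CM_x^{|B|}$. The functions $D$, $DZ$, $D\xi$, and $D\zeta$ are polynomials in $w$ of degree at most $|B|$, and
$$
(D\xi)(D\zeta)=D\,\partial_{w_x}(DZ)-(DZ)\,\partial_{w_x}D .
$$

For polynomials of bounded degree on a cube of side $W$, the supremum is comparable to the root mean square and controls the derivatives. Moreover $\sup|p_1p_2|\ge c\sup|p_1|\sup|p_2|$. These facts follow from compactness in finite dimension. They extend to vector valued polynomials by pairing with a unit vector.

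With (11) and $D(0)=1$, they give $\sup\|DZ\|\ge cM_x^{-2|B|}|f_x|$. Consequently
$$
\langle f,(\operatorname{Im}T_x)f\rangle\ge cM_x^{-6|B|}|f_x|^2 .
$$
Summing over $x$ proves (10).

*Third, sparse resampling barely changes a matrix element.* Let every block $B_x$ be resampled at the rings of an independent clock of rate one. The resulting process $V(t)$ is stationary and reversible. Write $\mathbb E_0$ for expectation given $V(0)$.

Let $F=\langle a,Ga\rangle/\Lambda$ or $F=G_{xx'}$, so that $F\prec1$. Let $\Delta F$ be its change under one resampling, and let $\mathcal D(V)$ be the sum over blocks of the average of $|\Delta F|^2$. By (8), (9), and $M_x\prec1$, we have $p\mathcal D\prec\theta^2$.

We use the forward–backward martingale decomposition of Lyons and Zheng [13]. Let $S$ be the sum of those jumps $\Delta F$ up to time $p$ that have modulus at most $\sqrt\theta$. Let $A$ be its compensator, the time integral of a function of $V(t)$. Time reversal changes the sign of $S$ and leaves $A$ unchanged. Thus $S-A$ and $-S-A$ are the final values of a forward and a backward martingale.

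Both martingales have jumps at most $\sqrt\theta$ and predictable variation at most $\int_0^p\mathcal D(V(t))\,dt\prec\theta^2$. Burkholder's inequality [14] bounds all their moments. Taking their difference gives $S\prec\sqrt\theta$. The conditional probability of any larger jump is at most $\theta^{-1}\mathbb E_0\int_0^p\mathcal D\,dt\prec\theta$. Therefore
$$
\mathbb E_0|F(V(p))-F(V(0))|^2\prec\theta .
\tag{12}
$$

For two potentials that agree on $B_x$,
$$
\Gamma_w-\tilde\Gamma_w=(1-\Gamma_ww)(\Gamma-\tilde\Gamma)(1-w\tilde\Gamma_w).
$$
The potential on $B_x$ changes before time $p$ with conditional probability $O(p)$. Hence (12) implies
$$
\mathbb E_0\|T_x(V(p))-T_x(V(0))\|^2\prec\theta .
\tag{13}
$$

*Fourth, the averaged wave obeys an absorbing equation.* Put $z=E+iy$, $u=G(V(p))a$, and $\Psi=\mathbb E_0u$. Then
$$
(H_0+V(0)-z)\Psi=a+\mathbb E_0\big[(V(0)-V(p))u\big].
\tag{14}
$$

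The last term receives a contribution at a site only if some resampled block covers that site. Divide this contribution equally among those blocks. The Mecke formula for Poisson processes [15] expresses its expectation by adding one independent resampling, of a block $B_x$ at a time in $[0,p]$, and summing over $x$.

If no other resampled block meets $B_x$, the contribution of the added one is exactly $\tau u$, by (9). The opposite event has conditional probability $O(p)$. On it, both the actual contribution and $\tau u$ have norm at most $CM_x(V(p))\|1_{B_x}u\|$, since the added resampling changes $V(p)$ only on $B_x$.

By the Cauchy–Schwarz inequality, the last term in (14) thus equals $p\,\mathbb E_0[T(V(p))u]+pr'$, with $\|r'\|^2\prec p\,\mathbb E_0\|u\|^2$. We replace $T(V(p))$ by $T=T(V(0))$ block by block, using (13). Since $\|u\|^2\prec\Lambda/y$, the result is
$$
(H_0+V(0)-z-pT)\Psi=a+pr,\qquad\|r\|^2\prec\theta\Lambda/y .
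\tag{15}
$$

Let $\mathcal G$ be the inverse of the operator in (15), and let $G_p=G(E+ip)$ at $V(0)$. By (10), $\|\mathcal G\|\prec1/p$. Moreover,
$$
\mathcal G=G_p+\mathcal G\Xi G_p=G_p+G_p\Xi\mathcal G,\qquad \Xi=pT+i(y-p),\qquad\|\Xi\|\prec p .
$$
The induction hypothesis gives $\|G_pa\|^2\prec p^{-\gamma-1}$. Hence $\|\mathcal Ga\|^2$ and $\|\mathcal G^*a\|^2$ obey the same bound, and $\langle a,\mathcal Ga\rangle\prec p^{-\gamma}$.

By (12), $\langle a,Ga\rangle$ at $V(0)$ differs from $\langle a,\Psi\rangle$ by an amount $\prec\Lambda\sqrt\theta$. Combining this with (15), we obtain
$$
\langle a,Ga\rangle\prec p^{-\gamma}+\Lambda\sqrt{\theta p/y}+\Lambda\sqrt\theta\le3y^{-(1-\delta)\gamma}.
$$
The first inequality in (6) extends this to $|G|$. Finitely many iterations make $\gamma$ as small as we wish, which proves the Proposition.

We now return to the physical torus and prove Theorem 2. Identify it with the cube $[-L/2,L/2)^3$, sharing its potential with $\mathbb Z^3$. Regard the $\phi_{x,k}$ as vectors on $\mathbb Z^3$ supported in that cube.

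Apply (5) with $\ell=L^6$ and transfer it to $\mathbb Z^3$ by the Combes–Thomas bound. Take a union bound over $(x,k)$, dyadic $y$, and an energy grid of spacing $L^{-2}$. With probability at least $1-L^{-10}$ for large $L$,
$$
\|1(|H-E|\le y)\phi_{x,k}\|^2\le L^\epsilon y
\qquad\text{for all }x,k,\ E\in J,\ y\ge L^{-2}.
\tag{16}
$$
The complementary event is negligible because $P\le1$.

Let $P^0$ be the first sum in (2) restricted to $|x|_\infty\le L/10$. Translation invariance gives $[P]_J\le C[P^0]_J$. Choose a cutoff $0\le\chi\le1$ with slope $O(1/L)$, equal to one for $|x|_\infty\le L/8$ and zero for $|x|_\infty>L/4$. Replacing $\psi_j$ by $\chi\psi_j$ changes $P^0$ by $O(e^{-cL})$. Put
$$
y_0=L^{-3/2-b/4},\qquad y_n=2^ny_0,\qquad\eta_0=L^{-1-b/2}.
$$

Decompose $\chi\psi_j=\sum_nf_{j,n}$ with the spectral projections of the *infinite* system. The term $n=0$ corresponds to $|H-E_j|\le y_0$, and the term $n\ge1$ to $y_n/2<|H-E_j|\le y_n$. There are $O(\ln L)$ terms.

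By (16), $|\langle\phi_{x,k},f_{j,n}\rangle|^2\le L^\epsilon y_n$. The normalization in (2) then gives $P^0(f_{j,n})\le L^\epsilon y_n\|f_{j,n}\|^2$. The triangle inequality for $(P^0)^{1/4}$ yields
$$
[P]_J\le CL^{2\epsilon}\Big(y_0+\sum_{n\ge1}y_nm_n\Big),\qquad
m_n=\frac1N\,\mathbb E\sum_{E_j\in J}\|f_{j,n}\|^2 .
\tag{17}
$$

To estimate $m_n$, regard $\chi$ as a map from the torus to $\mathbb Z^3$ and set $K=H\chi-\chi H_L$. Then $\|K\|\le C/L$ and $(H-E_j)\chi\psi_j=K\psi_j$. For $z=E+i\eta$ with $E\in J$, write $G=G(z)$ and $G_L=(H_L-z)^{-1}$. We claim that
$$
\mathbb E\|GKG_L\|_{\rm HS}^2\le CL\eta^{-2}\qquad(\eta_0\le\eta\le1).
\tag{18}
$$

Choose a second cutoff $\chi'$ with slope $O(1/L)$, equal to one for $|x|_\infty\le L/3$ and zero beyond $2L/5$. Let $K'=H\chi'-\chi'H_L$. Since $GKG_L=\chi G_L-G\chi$ and $\chi\chi'=\chi$,
$$
GKG_L=[\chi,G]\chi'+\chi GK'G_L .
$$
The first bound of (M3) gives $\mathbb E\|[\chi,G]\|_{\rm HS}^2\le CL\eta^{-2}$. The range of $K'$ lies at distance more than $L/20$ from the support of $\chi$. The second term therefore has expected squared Hilbert–Schmidt norm at most
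$$
C(L\eta)^{-2}L^3\,\mathbb E\sum_{|x|>L/20}|G_{0x}|^2 .
$$

For $\eta\ge1/L$, the first bound of (M3) makes this at most $CL\eta^{-2}$. For $\eta_0\le\eta\le1/L$, the second bound applies with $R=L/20$. It gives $CL\eta^{-2}\cdot\eta^{b-2}L^{-2}$, and $\eta^{b-2}L^{-2}\le L^{-b^2/2}\le1$. This proves (18).

For $n\ge1$ and $y_n\le1$, take $\eta=\max(y_n,\eta_0)$. Cover $J$ by $O(1/\eta)$ windows of radius $\eta$ centered at points $E\in J$. If $E_j$ lies in such a window, then
$$
\|f_{j,n}\|\le\frac2{y_n}\|1(|H-E|\le2\eta)K\psi_j\|
\le\frac{C\eta^2}{y_n}\|GKG_L\psi_j\| .
$$
Square, sum over $j$ and over the windows, and use (18). This gives
$$
m_n\le\frac{C\max(y_n,\eta_0)}{y_n^2L^2}.
$$
For $y_n>1$ the same bound follows directly from $\|K\|\le C/L$. The sum in (17) is thus at most $C(\eta_0y_0^{-1}L^{-2}+L^{-2}\ln L)\le Cy_0$. Since $\epsilon$ is arbitrary, Theorem 2 follows.

In conclusion, $L^{d/2}P$ separates the localized from the metallic regime in the thermodynamic limit. With the estimates of Refs. [4,6], this decides the comparison left open in Ref. [1]. In two dimensions no dip survives at any fixed $W$, and the lower bound (4) even diverges as $W\to0$. In three dimensions, at weak disorder and in the interval of Ref. [6], $L^{3/2}P$ tends to zero, while at strong disorder it is asymptotically at least one. Our argument does not locate the jump between these regimes, and it does not reach the decay $P\sim L^{-3}$ expected for a metal.
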